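\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathrm{F}}
\begin{document}

\title{\textbf{Self-averaging in queuing systems:\\ several servers and memoryless disciplines.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the averaging relation between the input and output rates of a queuing system. We prove it, without ergodicity or continuity assumptions, for a class of FIFO systems which includes the queue with several servers and servers in series. The resulting bounds on the output rate hold for non-Poisson inputs as well. We then settle the conjecture of Rybko, Shlosman and Vladimirov that every memoryless service discipline is self-averaging. It is false: FIFO is the only memoryless discipline which is self-averaging for all stationary ergodic service times.
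\end{abstract}

\section{Introduction}

The Poisson Hypothesis predicts that a node of a large, highly connected network receives a flow close to a Poisson flow of constant rate. The mechanism behind it is that each node smooths the flow passing through it. Rybko and Shlosman \cite{RS1} gave this mechanism a precise form. Let a First-In-First-Out (FIFO) server with independent identically distributed (iid) service times be fed by a Poisson flow of rate $\lambda(t)$. Then the rate of the exit flow is
\begin{equation}
b(t)=\int_{[0,\infty)}\lambda(t-x)\,q_{\lambda,t}(dx),\label{av}
\end{equation}
where the kernel $q_{\lambda,t}$ is a \emph{probability} measure. In particular,
\begin{equation}
\inf\lambda\le b\le\sup\lambda.\label{max}
\end{equation}

The proof in \cite{RS1} rests on a combinatorial identity for placements of rods. Rybko, Shlosman and Vladimirov \cite{RSV1} extended (\ref{av}) to stationary ergodic service times, for one server and a continuous positive rate. For infinitely many servers and iid service times the relation is classical, the kernel being the law of the service time \cite{EMW}. We know of no earlier version for a finite number $m\ge2$ of servers. Later work applies the one-server relation to networks \cite{RS2,PRSV}, or exhibits a multiclass priority network in which the Poisson Hypothesis fails \cite{RSV2}. The paper \cite{RSV1} ends with the conjecture that (\ref{av}) holds for every \emph{memoryless} discipline, that is, whenever the next customer is chosen by looking only at the service times of those waiting and at their order.

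The present paper has two purposes. The first is to prove (\ref{av}) for systems whose exit moments are built from the arrival moments by minima, maxima and delays (Theorem \ref{T1}). These include $m$ servers with a common queue, and servers in series. The service times need only be stationary, and the rate may be discontinuous or vanish. The bounds (\ref{max}) hold for every time-changed stationary input, and they hold for the averages over time windows of any fixed length.

The second purpose is to settle the conjecture. For stationary ergodic service times, every memoryless discipline other than FIFO violates (\ref{max}) (Theorem \ref{T2}). For iid service times with finitely many values, a memoryless discipline is self-averaging if and only if its exit rate coincides with that of FIFO (Theorem \ref{T3}). Shortest-first, longest-first and static priorities all fail. Preemptive disciplines, which the conjecture excludes, are not considered.

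Both parts use one identity. For a single server with Poisson input it says that the mean number of exits during $(s,t]$ equals $\E[U(t)-U(s)]$, where
\begin{equation}
U(t)=\min_{k\ge0}\left\{\int_0^{t-\eta_{-k}-\dots-\eta_0}\lambda(x)\,dx+\Gamma_k\right\}.\label{key}
\end{equation}
Here $\eta_i$ are the service times, and $\Gamma_k$ is the sum of the first $k$ terms of a sequence of independent unit exponentials. Differentiating, we get (\ref{av}), the kernel being the law of $\eta_{-k}+\dots+\eta_0$ at the minimizing $k$.

Several ingredients are borrowed. Sliding the whole input along the time scale $\int\lambda$ is the non-linear shift of \cite{RSV1}, and time-changed flows are a standard model \cite{MW}. The construction of a queue from the remote past is due to Loynes \cite{L}. The passage from dates to counts, which exchanges maxima and minima, is standard in $(\max,+)$ algebra \cite{BCOQ}. The use of monotonicity together with commutation with constants is in the spirit of \cite{CT}.

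\section{The main results}

\subsection{Notation}

Let $\lambda\ge0$ be a locally integrable function on $\R$. Put $\Lambda(t)=\int_0^t\lambda(x)\,dx$ and $\Lambda^{-1}(v)=\inf\{t:\Lambda(t)\ge v\}\in[-\infty,\infty]$. For real $v,t$ we have
\begin{equation}
\Lambda^{-1}(v)\le t\iff v\le\Lambda(t).\label{inv}
\end{equation}
Let $\{(\xi_i,\eta_i)\}_{i\in\mathbb Z}$ be a stationary marked point process of intensity one, with $\dots<\xi_0\le0<\xi_1<\dots$. Customer $i$ arrives at the moment $z_i=\Lambda^{-1}(\xi_i)$; if $z_i=\pm\infty$, he is absent. Thus the arrival flow has rate $\lambda$. The mark $\eta_i$ is the positive service time of the customer, or the vector of his service times at several stations. The marks may depend on each other and on the points. We call the input \emph{Poisson} if $\{\xi_i\}$ is a Poisson process and $\{\eta_i\}$ is a stationary sequence independent of it.

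Let $\omega_j=(\xi_{j+i}-\xi_j,\eta_{j+i})_{i\in\mathbb Z}$ be the configuration seen from the $j$-th point. The Palm measure $\PP^0$ is a probability measure on configurations $\omega$ with $\xi_0=0$. It is invariant under $\omega\mapsto\omega_j$ and satisfies Campbell's formula
\begin{equation}
\E\sum_j\Psi(\xi_j,\omega_j)=\int\E^0\,\Psi(u,\omega)\,du,\qquad\Psi\ge0,\label{camp}
\end{equation}
see \cite[Chapter 1]{BB}. Under $\PP^0$ we write $\Gamma_k=-\xi_{-k}=g_1+\dots+g_k$. For Poisson input the gaps between the points, in particular the $g_k$, are independent unit exponentials. They are independent of the marks, which keep their law.

\subsection{The exit flow}

A \emph{$(\min,\max,+)$ system} is given by the following data.
\begin{itemize}
\item For each $k\ge0$, a finite set $A_k$ of \emph{delays}. A delay is a measurable function of the sequence of marks, with values in $[0,\infty)$.
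\item For each $n\ge0$, a finite expression $\Phi_n(z_{-n},\dots,z_0)$, built with $\min$ and $\max$ from the terms $z_{-k}+a$, where $0\le k\le n$ and $a\in A_k$.
\end{itemize}
We think of $\Phi_n$ as the exit moment of customer $0$ when the customers before $-n$ are removed. Accordingly, we require that for ordered arguments
\[
\Phi_{n+1}(-\infty,z_{-n},\dots,z_0)=\Phi_n(z_{-n},\dots,z_0).
\]
Then $\Phi_n$ is non-decreasing in $n$, and we put $y_0=\lim_n\Phi_n$. The exit moment $y_j$ is defined in the same way, with all indices shifted by $j$. We speak of a \emph{$(\max,+)$ system} if $A_k=\{a_k\}$ and $\Phi_n=\max_{k\le n}(z_{-k}+a_k)$.

One FIFO server is the $(\max,+)$ system with $a_k=\eta_{-k}+\dots+\eta_0$. A series of FIFO servers, with infinite or finite intermediate buffers, is also a $(\max,+)$ system \cite{BCOQ}. For $m$ servers with a common FIFO queue,
\[
y_j=\eta_j+\max\bigl(z_j,\ \text{the $m$-th largest of the }y_i,\ i<j\bigr).
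\]
The $m$-th largest of finitely many numbers is the maximum, over their $m$-element subsets, of the minima. So this is a $(\min,\max,+)$ system, with $A_k$ the set of all subset sums of $\eta_{-k},\dots,\eta_0$.

We say that the system is \emph{not overloaded} if for every $t$
\begin{equation}
\#\{j:z_j\le t<y_j\}<\infty\quad\text{almost surely.}\label{no}
\end{equation}
This is automatic if $\int_{-\infty}^0\lambda<\infty$, whatever the load at later times. For $m$ servers it follows from the usual bound on the load, see Lemma \ref{load}. For one server it follows from the no-overload condition of \cite{RSV1}. Indeed, that condition gives $y_j<\infty$, and then $y_{j-1}\le y_j-\eta_j$ gives $y_j\to-\infty$ as $j\to-\infty$.

\subsection{The Averaging Theorem}

For $I\subset\R$ let $B(I)=\E\,\#\{j:y_j\in I\}$. The \emph{exit rate} $b$ is the density of the measure $B$, when it has one.

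\begin{theorem}\label{T1}
Consider a $(\min,\max,+)$ system which is not overloaded.

\emph{(i)} For every input, every $t$ and every $h>0$,
\begin{equation}
\inf_{s\le t}\int_s^{s+h}\lambda(x)\,dx\ \le\ B\bigl((t,t+h]\bigr)\ \le\ \sup_{s\le t}\int_s^{s+h}\lambda(x)\,dx.\label{win}
\end{equation}
In particular, if $c_1\le\lambda\le c_2$ on $(-\infty,T]$, then the exit rate exists there and satisfies the same bounds.

\emph{(ii)} Suppose that one of the following holds:
\begin{itemize}
\item[\emph{(a)}] the input is Poisson and the system is a $(\max,+)$ system;
\item[\emph{(b)}] the input is Poisson and $\lambda$ is bounded on some half-line $(-\infty,-R]$;
\item[\emph{(c)}] $\int_{-\infty}^0\lambda(x)\,dx<\infty$.
\end{itemize}
Then for every $t$ formula \emph{(\ref{ker})} below defines a probability measure $q_{\lambda,t}$ on $[0,\infty)$, which depends only on the restriction of $\lambda$ to $(-\infty,t]$. The exit rate exists and is given by \emph{(\ref{av})}.

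In case \emph{(a)}, if $\lambda$ is continuous and bounded on $(-\infty,0]$, then for every $t$ the ratio $B((t,t+h])/h$ tends to the right side of \emph{(\ref{av})} as $h\downarrow0$.
\end{theorem}

For one server, $q_{\lambda,t}$ is the kernel of \cite{RS1,RSV1}, see Lemma \ref{one}. We do not know whether the boundedness in (b) can be dropped for $m$ servers.

\subsection{Memoryless disciplines}

Consider now one server with Poisson input. It is never idle while customers wait, and it never interrupts a service. Suppose that it completes a service and finds $n\ge1$ customers waiting. Let their service times, in the order of arrival, form the word $l=(l_1,\dots,l_n)$. Under a \emph{memoryless discipline} $\pi$ the server then takes the $i$-th of them with probability $\pi_i(l)$, a Borel function of $l$. These are the disciplines of \cite[Section 4]{RSV1}, with randomization allowed.

We say that $\pi$ is \emph{equivalent to FIFO} if $\pi_i(l)>0$ implies $l_1=\dots=l_i$. Such a discipline has exactly the exit moments of FIFO. The busy periods, or \emph{clusters}, do not depend on the discipline; the customer who starts a cluster is its \emph{head}. We consider only those rates for which the FIFO server is not overloaded. The superscripts $\pi$ and $\F$ (for FIFO) indicate the discipline.

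Fix the law of the service sequence. We call $\pi$ \emph{self-averaging} if, for every such $\lambda$, the rate $b^\pi$ has the form (\ref{av}) with some probability measures $q_{\lambda,t}$. We say that $\pi$ \emph{overshoots} if for every $c>0$ there is a continuous compactly supported $\lambda$ with $\max\lambda=c$ such that $b^\pi>c$ on a set of positive measure. A discipline which overshoots is not self-averaging, however light the traffic.

\begin{theorem}\label{T2}
Let a memoryless discipline $\pi$ be not equivalent to FIFO. Then $\pi$ overshoots for some periodic sequence of service times with uniformly distributed phase. Hence a memoryless discipline is self-averaging for all stationary ergodic service times if and only if it is equivalent to FIFO.
\end{theorem}

\begin{theorem}\label{T3}
Let the service times be iid, and let $\pi$ be memoryless.

\emph{(i)} If the service times take finitely many values, then either $B^\pi=B^\F$ for every $\lambda$, or $\pi$ overshoots. It overshoots if they take exactly two values $l<l'$ and $\pi_1(l,l')+\pi_2(l',l)\ne1$.

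\emph{(ii)} The discipline $\pi$ is self-averaging for all service laws if and only if $B^\pi=B^\F$ for all service laws and all $\lambda$.

\emph{(iii)} For every non-degenerate service law with finite mean there is a priority discipline with two classes which is not self-averaging.
\end{theorem}

For example, shortest-first and longest-first overshoot for every two-point law. Last-come-first-served and random order are self-averaging for iid service times, since they do not change the law of the exit flow. By Theorem \ref{T2} they lose this property for dependent ones.

The overshoot also occurs for the strictly positive rates of \cite{RSV1}. Let the service times be bounded, let $B^\pi(I)>c|I|$ for a bounded interval $I$, and let a bounded interval $J$ contain $I$ and the support of $\lambda$. Add an independent Poisson flow of constant rate $\delta$. With probability tending to one as $\delta\to0$, it leaves the server free at the left end of $J$ and has no point in $J$. So for the rate $\lambda+\delta$ with small $\delta$ we have $B^\pi(I)>(c+\delta)|I|$.

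\section{Proof of the Averaging Theorem}

\subsection{The representation for the exit flow}

Fix a Palm configuration $\omega$. For $u\in\R$ put $z_i=\Lambda^{-1}(u+\xi_i)$, and let $y(u)$ be the resulting exit moment of customer $0$. Define
\[
f_{k,a}(t)=\Lambda(t-a)+\Gamma_k,\qquad k\ge0,\ a\in A_k.
\]
By (\ref{inv}), $z_{-k}+a\le t$ if and only if $u\le f_{k,a}(t)$. Let $U_n(t)$ be the expression obtained from $\Phi_n$ by replacing each term $z_{-k}+a$ with $f_{k,a}(t)$ and interchanging $\min$ and $\max$. By induction on the expression, $\Phi_n\le t$ if and only if $u\le U_n(t)$. Hence $U_n$ is non-increasing in $n$, and its limit $U$ is a non-decreasing function of $t$ with
\begin{equation}
y(u)\le t\iff u\le U(t).\label{dual}
\end{equation}

We claim that $U(t)>-\infty$, $\PP^0$-almost surely. Fix $t$ and keep only those points $\xi_j$ for which $U(t)$, computed at $\omega_j$, is $-\infty$. They form a stationary point process of intensity $\PP^0\{U(t)=-\infty\}$, and all of them have $y_j>t$. A stationary point process is almost surely either empty or unbounded from below. So if the intensity were positive, then with positive probability infinitely many of these points would satisfy $\xi_j\le\Lambda(t)$, that is, $z_j\le t$. This contradicts (\ref{no}). By monotonicity, $U$ is almost surely finite at all $t$ simultaneously.

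Now (\ref{camp}) and (\ref{dual}) give
\begin{equation}
B\bigl((s,t]\bigr)=\int\PP^0\{U(s)<u\le U(t)\}\,du=\E^0\,[U(t)-U(s)].\label{rep}
\end{equation}
Every increment $f_{k,a}(t+h)-f_{k,a}(t)$ lies between the two bounds in (\ref{win}). Minima and maxima preserve order and commute with adding a constant. So the same bounds hold for $U_n(t+h)-U_n(t)$, and then for $U(t+h)-U(t)$. This proves part (i).

\subsection{The kernels $q_{\lambda,t}$}

Part (ii) rests on the following lemma, which we prove in the next subsection.

\begin{lemma}\label{head}
In each of the cases \emph{(a)--(c)} the function $U$ is $\PP^0$-almost surely locally absolutely continuous. For every $t$, almost surely $U(t)=f_{k,a}(t)$ for some $k\ge0$ and $a\in A_k$.
\end{lemma}

Among the pairs with $U(t)=f_{k,a}(t)$ take the one with the least $k$, and then with the least $a$. Denote this $a$ by $X_t$, and put
\begin{equation}
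q_{\lambda,t}(dx)=\PP^0\{X_t\in dx\}.\label{ker}
\end{equation}
This is a probability measure on $[0,\infty)$. The differences $f_{k,a}(t)-\Lambda(t)$ and $U(t)-\Lambda(t)$ involve $\lambda$ only on $(-\infty,t]$, so the same is true of $q_{\lambda,t}$.

Two absolutely continuous functions have equal derivatives almost everywhere on the set where they coincide. Hence $U'(t)=\lambda(t-a)$ almost everywhere on $\{t:U(t)=f_{k,a}(t)\}$. By Lemma \ref{head} and Fubini's theorem, these countably many sets almost surely cover almost all of $\R$. Therefore $U'(t)=\lambda(t-X_t)$ almost everywhere, and (\ref{rep}) becomes
\[
B\bigl((s,t]\bigr)=\int_s^t\E^0\,\lambda(r-X_r)\,dr.
\]
This is (\ref{av}). The last assertion of Theorem \ref{T1} is checked below, together with case (a) of the lemma.

\subsection{The remote past does not contribute}

\begin{proof}[Proof of Lemma \ref{head}]
For Poisson input we will use the following remark. For fixed $t$, almost surely
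\begin{equation}
f_{k,a}(t)\ne f_{k',a'}(t)\quad\text{whenever }k\ne k',\label{ties}
\end{equation}
because $\Gamma_k-\Gamma_{k'}$ has a density and is independent of the marks.

\emph{Case} (a). Here $U=\inf_kf_k$, where $f_k=f_{k,a_k}$. Fix $t$, condition on the marks, and let $L=\liminf_kf_k(t)$. This variable is invariant under finite permutations of the gaps $g_k$. By the Hewitt--Savage law it is almost surely a constant in $[-\infty,\infty]$. The constant is not finite, since $L-g_1$ is a function of $g_2,g_3,\dots$. It is not $-\infty$, since $L\ge U(t)$. So almost surely $f_k(t)\to\infty$ for all integer $t$, and by monotonicity the convergence is locally uniform in $t$. Thus on every bounded interval $U$ is the minimum of finitely many $f_k$. This proves both claims.

By (\ref{ties}), almost surely $U$ coincides with a single $f_k$ near a given point $t$. If $\lambda$ is continuous, this gives $U'(t)=\lambda(t-X_t)$. If $\lambda$ is also bounded on $(-\infty,0]$, the difference quotients of $U$ at $t$ are uniformly bounded. Dominated convergence in (\ref{rep}) then gives the last assertion of Theorem \ref{T1}.

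\emph{Absolute continuity in cases} (b) \emph{and} (c). In case (b) let $\lambda\le M$ on $(-\infty,-R]$. In case (c) put $R=\infty$ and $M=0$. In both cases $\Lambda(-R)$ is finite. Fix an interval $[t_0,t_1]$ and a point $t$ in it. Suppose that $U_n(t)=f_{k,a}(t)$ and $t-a>-R$. Since $U_n\le U_0$, we get
\begin{equation}
\Gamma_k\le U_0(t_1)-\Lambda(-R).\label{k0}
\end{equation}
Hence $k\le k_0$, where $k_0=k_0(\omega)$ does not depend on $n$ or $t$. Each $U_n$ is absolutely continuous, and almost everywhere on $[t_0,t_1]$
\[
0\le U_n'(t)\le M+\sum_{k\le k_0}\sum_{a\in A_k}\lambda(t-a).
\]
The right side is integrable and does not depend on $n$. So $U$ is absolutely continuous.

In case (c) the bound (\ref{k0}) always applies. Hence the monotone sequence $U_n(t)$ takes finitely many values and is eventually constant, which gives the second claim.

\emph{The second claim in case} (b). Fix $t$ and drop it from the notation. By (\ref{ties}) there is a unique index $K_n$ such that $U_n=f_{K_n,a}$ for some $a$. Let $\mathcal N$ be the event that the sequence $U_n$ is not eventually constant. It suffices to show that $\PP^0(\mathcal N)=0$. On $\mathcal N$ we have $K_n\to\infty$, for otherwise the monotone sequence $U_n$ would take one value infinitely often.

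Let $k\ge1$. As a function of the gap $g_k$, the variable $U_n$ is continuous and piecewise linear, with slope $\ind\{K_n\ge k\}$. Put $\phi=\arctan$. Since $(g-1)e^{-g}=-(ge^{-g})'$, integration by parts in $g_k$ gives
\[
\E^0\bigl[g_k\,\phi'(U_n)\,\ind\{K_n\ge k\}\bigr]=\E^0\bigl[(g_k-1)\,\phi(U_n)\bigr].
\]
Let $n\to\infty$. By Fatou's lemma and dominated convergence,
\[
\E^0\bigl[g_k\,\phi'(U)\,\ind_{\mathcal N}\bigr]\le\E^0\bigl[(g_k-1)\,\phi(U)\bigr].
\]
The variables $g_k-1$ are orthonormal, so $\E^0[(g_k-1)Z]\to0$ for every bounded $Z$. Letting $k\to\infty$ we obtain $\E^0[\phi'(U)\ind_{\mathcal N}]\le0$. Since $U$ is finite, $\phi'(U)>0$, and so $\PP^0(\mathcal N)=0$.
\end{proof}

\subsection{One server and several servers}

Consider one server with Poisson input. Place an \emph{additional customer} at the moment $s$ and give him the number $0$. Number the Poisson customers consecutively on both sides of him, and let customer $i$ need the time $\eta_i$. Let $\mathcal E_s$ be the event that the additional customer finds the server free. Let $p_k(s)$ be the conditional probability, given the service times, that $\mathcal E_s$ occurs and that his cluster contains the customers $1,\dots,k$. For any discipline put
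\[
w^\pi(s,x;\lambda)=\PP\{\mathcal E_s\text{ occurs, and this cluster has an exit at }s+x\}.
\]

\begin{lemma}\label{one}
For one FIFO server which is not overloaded,
\[
q_{\lambda,t}=\E\sum_{k\ge0}p_k(t-\Sigma_k)\,\delta_{\Sigma_k},\qquad\Sigma_k=\eta_0+\dots+\eta_k.
\]
In particular, $q_{\lambda,t}(\{x\})=w^\F(t-x,x;\lambda)$ for every $x$.
\end{lemma}

\begin{proof}
The minimum in (\ref{key}) is almost surely attained at a unique index. Split (\ref{ker}) according to its value $k$. In the $k$-th term renumber the customers so that $-k$ becomes $0$; this preserves $\PP^0$. The delay becomes $\Sigma_k$. Put $s=t-\Sigma_k$ and $z_i=\Lambda^{-1}(\Lambda(s)+\xi_i)$ for $i\ne0$. Given the service times, the finite $z_i$ form a Poisson flow of rate $\lambda$, numbered as above. The condition that $k$ is the minimizer becomes
\[
\Lambda(s)+\xi_i\le\Lambda(t-\eta_i-\dots-\eta_k)\qquad\text{for all }i\le k,\ i\ne0.
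\]
By (\ref{inv}), for $i<0$ this reads $z_i+\eta_i+\dots+\eta_{-1}\le s$, which is the event $\mathcal E_s$. For $0<i\le k$ it reads $z_i\le s+\eta_0+\dots+\eta_{i-1}$, which says that the customers $1,\dots,k$ belong to the cluster.
\end{proof}

\begin{lemma}\label{load}
Let the input be Poisson and the service times ergodic, with finite mean. Put $\ell=\limsup_{T\to\infty}\frac1T\int_{-T}^0\lambda(x)\,dx$. If $\ell\,\E\eta_0<m$, then the FIFO queue with $m$ servers is not overloaded.
\end{lemma}

\begin{proof}
Choose $\tau$ with $\E\eta_0/m<\tau<1/\ell$. Let $W_j$ be the sojourn time of customer $j$ when the arrival moments are $i\tau$, $i\in\mathbb Z$. Loynes' theorem (\cite{L}, \cite[Chapter 2]{BB}) states that for ergodic service times with $\E\eta_0<m\tau$ these sojourn times, constructed from the remote past, are finite. They form a stationary sequence, so $\liminf_kW_{-k}<\infty$ almost surely.

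By the law of large numbers, $z_{-k}\le-k\tau$ for all large $k$. By monotonicity, $y_{-k}\le-k\tau+W_{-k}$ for all large $k$. Hence some customer has $y_{-k}\le t$. At most $m-1$ of his predecessors are present at the moment $t$, and only finitely many of his successors have arrived.
\end{proof}

\section{Self-averaging singles out FIFO}

In this section there is one server with Poisson input. Case (a) of Lemma \ref{head} showed that $z_{-k}+\eta_{-k}+\dots+\eta_0\to-\infty$, so every cluster has a head. Let $\nu^\pi_s(I)$ be the number of exits, during $I$, of the cluster started by the additional customer at $s$. Grouping the exits by clusters and using (\ref{camp}), we get
\begin{equation}
B^\pi(I)=\int\lambda(s)\,\E\bigl[\ind_{\mathcal E_s}\,\nu^\pi_s(I)\bigr]\,ds.\label{clu}
\end{equation}

Unless stated otherwise, the service times take values in a finite set $V$, each value having positive probability. Put $a^*=\max V$, and let $G$ be the set of all non-empty finite sums of elements of $V$, repetitions allowed. The number of points of $G$ in $(0,T]$ grows at most polynomially in $T$. Formula (\ref{clu}) becomes
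\begin{equation}
b^\pi(t)=\sum_{x\in G}\lambda(t-x)\,w^\pi(t-x,x;\lambda).\label{atom}
\end{equation}

\subsection{The mass of the kernel}

The kernel in (\ref{atom}) has the mass $Q^\pi(t;\lambda)=\sum_{x\in G}w^\pi(t-x,x;\lambda)$. By Lemma \ref{one}, $Q^\F\equiv1$. Our first step uses the fact that the values of $\lambda$ at finitely many points can be raised at almost no cost in $L^1$.

\begin{lemma}\label{mass}
If $\pi$ does not overshoot, then there is $c>0$ such that $Q^\pi(t;\mu)\le1$ for all $t$ and all compactly supported measurable rates $\mu\le c$.
\end{lemma}

\begin{proof}
Take $c$ such that $b^\pi\le c$ almost everywhere for every continuous compactly supported $\lambda$ with $\max\lambda=c$. Two Poisson flows can be coupled so that they differ with probability at most $\|\lambda-\lambda'\|_1$. Hence $w^\pi$ is continuous in $\lambda$ in the $L^1$ norm. Since $w^\pi(s+h,x;\lambda)=w^\pi(s,x;\lambda(\cdot+h))$, it is also continuous in $s$.

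Fix $t$ and a non-empty finite set $G'\subset G$. Choose continuous compactly supported rates $\lambda_j\le c$ such that $\lambda_j\to\mu$ in $L^1$ and $\lambda_j(t-x)=c$ for all $x\in G'$. For the rate $\lambda_j$, the part of the sum (\ref{atom}) over $G'$ is a continuous function of time which is at most $c$ almost everywhere. So it is at most $c$ at the point $t$, that is,
\[
\sum_{x\in G'}w^\pi(t-x,x;\lambda_j)\le1.
\]
Let $j\to\infty$, and then let $G'$ exhaust $G$.
\end{proof}

\subsection{Light traffic}

Let $l=(l_0,\dots,l_n)$ be a word and let $0<v_1<\dots<v_n$. Feed an empty server with customers who arrive at $0,v_1,\dots,v_n$ and need the times $l_0,\dots,l_n$. A customer who arrives exactly at the end of a service is counted as waiting. Let $d_n(x,v;l)$ be the probability that under $\pi$ the first cluster has an exit at $x$, minus the same probability for FIFO. For all other $v\in\R^n$ put $d_n=0$. Note that $d_0=0$, and that $d_n=0$ if $v_1>l_0$. The number of customers in a cluster does not depend on the discipline, so
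\begin{equation}
\sum_xd_n(x,v;l)=0.\label{cons}
\end{equation}
Put $\bar d_n(x,v)=\E\,d_n(x,v;\eta_0,\dots,\eta_n)$ and
\[
\chi_n(z)=\sum_{x\in G}\bar d_n(x,z+x),\qquad z\in\R^n,
\]
where a scalar is added to each coordinate of a vector. Only the terms with $x\le(n+1)a^*$ contribute.

\begin{lemma}\label{light}
Suppose that $\pi$ does not overshoot, and let $n\ge1$. Assume either that $d_k\equiv0$ for all $k<n$, or that the service times are iid and $\bar d_k(x,v)=0$ for all $k<n$, all $x$ and almost all $v$. Then $\chi_n=0$ almost everywhere.
\end{lemma}

\begin{proof}
Take the rate $\varepsilon\mu$, where $\mu\ge0$ is bounded and compactly supported. Let $N^*$ be the total number of Poisson points, and let $Z=(Z_1<\dots<Z_N)$ be those to the right of $s$. Then
\[
w^\pi(s,x;\varepsilon\mu)-w^\F(s,x;\varepsilon\mu)=\E\bigl[\ind_{\mathcal E_s}\,d_N(x,Z-s;\eta_0,\dots,\eta_N)\bigr].
\]
The event $N<n$ contributes nothing. (In the iid case we use here that $\mathcal E_s$ is independent of $Z$ and of $\eta_0,\eta_1,\dots$.) The event $N=N^*=n$ implies $\mathcal E_s$ and contributes
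\[
e^{-\varepsilon\|\mu\|_1}\,\varepsilon^n\int\bar d_n(x,z-s)\prod_i\mu(z_i)\,dz.
\]
The remainder is at most $\PP\{N^*>n,\ x\le(N^*+1)a^*\}$ in absolute value. The sum of these bounds over $x\in G$ is $O(\varepsilon^{n+1})$, because $G$ has polynomial growth. Putting $s=t-x$ and summing over $x$, we find that
\[
Q^\pi(t;\varepsilon\mu)-1=\varepsilon^nH(t)+O(\varepsilon^{n+1}),\qquad H(t)=\int\chi_n(z-t)\prod_i\mu(z_i)\,dz.
\]
By Lemma \ref{mass}, $H\le0$.

The function $\chi_n$ is bounded, and it vanishes unless $z_1$ lies in a fixed bounded interval. So $H$ is continuous and compactly supported. By (\ref{cons}), for every $z$
\[
\int\chi_n(z-t)\,dt=\int\sum_x\bar d_n(x,z-s)\,ds=0.
\]
Hence $\int H(t)\,dt=0$, and therefore $H\equiv0$.

Now take $\mu=\sum_i\alpha_i\ind_{I_i}$, where $\alpha_i\ge0$ and $I_1<\dots<I_n$ are disjoint bounded intervals. The function $\chi_n$ vanishes unless $z_1<\dots<z_n$. So the coefficient of $\alpha_1\cdots\alpha_n$ in $H(0)$ is the integral of $\chi_n$ over $I_1\times\dots\times I_n$. All these integrals vanish, and the lemma follows.
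\end{proof}

We now use the absence of memory: after the first service the server does not know how long that service was. Let $0\le v_1\le\dots\le v_n$, and suppose that a service has just ended at the moment $0$. The customers with $v_i=0$ are waiting, in the order of their numbers, and the others arrive at the moments $v_i$. Let $D_n(y,v;l_1,\dots,l_n)$ be the probability that under $\pi$ the current cluster has an exit at $y>0$, minus the same probability for FIFO. It is zero if $v_1>0$, and we put it equal to zero for $y\le0$. With positive parts taken coordinatewise,
\begin{equation}
d_n(x,v;l)=D_n\bigl(x-l_0,(v-l_0)^+;l_1,\dots,l_n\bigr)\qquad(0<v_1<\dots<v_n).\label{mem}
\end{equation}
Therefore, for $z_1<\dots<z_n$,
\begin{equation}
\chi_n(z)=\sum_{y\in G}\E\Bigl[\ind\{\eta_0>-z_1-y\}\,D_n\bigl(y,(z+y)^+;\eta_1,\dots,\eta_n\bigr)\Bigr].\label{chi}
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

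Let $l=(l_1,\dots,l_n)$ be a shortest word on which $\pi$ deviates from FIFO. That is, $\pi_i(l)>0$ for some $i$ such that $l_1,\dots,l_i$ are not all equal. Clearly $n\ge2$. Choose $a_0>0$ different from all $l_j$. Let the service times repeat the period $(a_0,l_1,\dots,l_n)$, with a uniformly distributed phase. This sequence is stationary and ergodic. Suppose that $\pi$ does not overshoot.

As long as fewer than $n$ customers wait, $\pi$ acts on words as FIFO does. Hence $d_k\equiv0$ for $k<n$, and $D_n(y,v;\cdot)=0$ unless $v=0$. By Lemma \ref{light} and (\ref{chi}), for almost all $z_1<\dots<z_n$
\begin{equation}
\sum_{a\in V}\sum_{y\in G}\sigma(a,y)\,\ind\{-y-a<z_1<z_n\le-y\}=0,\label{int}
\end{equation}
where
\[
\sigma(a,y)=\E\bigl[\ind\{\eta_0=a\}\,D_n(y,0;\eta_1,\dots,\eta_n)\bigr].
\]
The sum is finite, and different pairs $(a,y)$ give different intervals $(-y-a,-y]$. Suppose that some coefficient is non-zero. Among the intervals with non-zero coefficients choose one which is maximal under inclusion. If $z_1$ and $z_n$ lie in it, close enough to its two ends, then no other such interval contains both. This contradicts (\ref{int}). Thus $\sigma\equiv0$.

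The value $\eta_0=a_0$ determines the next $n$ service times, so
\[
D_n(y,0;l)=(n+1)\,\sigma(a_0,y)=0\qquad\text{for all }y.
\]
Hence, starting from the word $l$, all $n$ exits under $\pi$ almost surely fall at the moments $l_1,\ l_1+l_2,\ \dots,\ l_1+\dots+l_n$. So the successive services last $l_1,\dots,l_n$. But with probability $\pi_i(l)>0$ they last $l_i,l_1,\dots,l_{i-1},l_{i+1},\dots,l_n$, which is a different word. This contradiction shows that $\pi$ overshoots. Conversely, a discipline equivalent to FIFO is self-averaging by Theorem \ref{T1}.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{T3}}

\emph{Part} (i). Put $\bar D_n(y,v)=\E\,D_n(y,v;\eta_1,\dots,\eta_n)$. Call the function $\bar D_n(y,\cdot)$ \emph{null} if, for each $r=1,\dots,n$, it vanishes almost everywhere on the face
\[
v_1=\dots=v_r=0<v_{r+1}<\dots<v_n.
\]
For $r=n$ this means $\bar D_n(y,0)=0$. If $\bar D_n(y,\cdot)$ is null for all $y$, then by (\ref{mem}) and independence $\bar d_n(x,v)=0$ for all $x$ and almost all $v$.

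Suppose that $\pi$ does not overshoot. We show by induction on $n$ that all $\bar D_n(y,\cdot)$ are null. Let this be known for the smaller indices. By Lemma \ref{light}, (\ref{chi}) and independence,
\begin{equation}
\sum_{y\in G}\PP\{\eta_0>-z_1-y\}\,\bar D_n\bigl(y,(z+y)^+\bigr)=0\label{iid}
\end{equation}
for almost all $z_1<\dots<z_n$. If the claim fails for $n$, let $y^*$ be the largest $y$ for which $\bar D_n(y,\cdot)$ is not null. It exists, since only $y\le na^*$ matter. Let $r$ be the index of a face on which $\bar D_n(y^*,\cdot)$ is non-zero on a set of positive measure.

Choose $\delta>0$ smaller than $a^*$ and smaller than the distance from $y^*$ to the other points of $G$. Take $z_1<\dots<z_r$ in the interval $(-y^*-a^*,-y^*-a^*+\delta)$. Take $z_{r+1},\dots,z_n$ so that $(z+y^*)^+$ lies on this face and $\bar D_n(y^*,(z+y^*)^+)\ne0$. Such $z$ form a set of positive measure. On this set:
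\begin{itemize}
\item the terms of (\ref{iid}) with $y>y^*$ vanish almost everywhere, by the choice of $y^*$;
\item the terms with $y<y^*$ vanish, because $-z_1-y>a^*$;
\item the term with $y=y^*$ does not vanish, because $-z_1-y^*<a^*$.
\end{itemize}
This contradicts (\ref{iid}) and completes the induction.

So $\bar d_n=0$ almost everywhere for all $n$. The exits of a cluster during $(s,s+T]$ depend only on its head and on the finitely many arrivals in this interval. These are independent of $\mathcal E_s$. Hence the integrand in (\ref{clu}) is the same for $\pi$ and for FIFO, and $B^\pi=B^\F$ for every $\lambda$.

If $V=\{l,l'\}$ with $l<l'$, then
\[
\bar D_2(l,0)=\PP\{\eta_0=l\}\,\PP\{\eta_0=l'\}\,\bigl(\pi_1(l,l')+\pi_2(l',l)-1\bigr).
\]
If this is non-zero, then $\pi$ overshoots, by what we have just proved.

\medskip
\emph{Part} (ii). The condition is sufficient by Theorem \ref{T1}. Conversely, let $\pi$ be self-averaging for all laws, and fix any word $l=(l_0,\dots,l_n)$. For a law supported by its letters, $\bar d_n(x,v)$ is a homogeneous polynomial in the probabilities of the letters. By part (i), for all $x$ and almost all $v$ it vanishes at all positive rational probability vectors. So its coefficients vanish: the sum of $d_n(x,v;l')$ over all rearrangements $l'$ of $l$ is zero.

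An iid word with an arbitrary law is exchangeable. By Fubini's theorem we get, for every $n$ and every interval $I$,
\[
\E\sum_{x\in I}d_n(x,v;\eta_0,\dots,\eta_n)=0\qquad\text{for almost all }v.
\]
As before, (\ref{clu}) gives $B^\pi=B^\F$.

\medskip
\emph{Part} (iii). As in the example of \cite[Section 4]{RSV1}, we let one class of customers accumulate. Normalize $\E\eta_0=1$ and choose $L>1$ with $\PP\{\eta_0\ge L\}>0$. Call a customer \emph{long} if he needs at least $L$, and \emph{short} otherwise. The server takes the earliest long customer if there is one, and otherwise the earliest short one. Choose $c\in(1/L,1)$ and $T$ with $1+T/L<cT$. Put $\lambda=c+M\psi$, where $\psi\ge0$ is continuous, non-zero and supported by $[-1,0]$. By Lemma \ref{load} there is no overload.

Let $\rho$ be the number of short services which begin and end in $[0,T]$. The number of exits in $(0,T]$ is at most $1+T/L+\rho$. The discipline looks only at the class of a customer, so the durations of the successive short services begun after the moment $0$ are iid and positive. Hence $\rho$ is dominated by a renewal count, and $\E\rho^2$ is bounded uniformly in $M$.

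If more than $T/L+2$ long customers arrive during $[-1,0]$, then one of them is waiting throughout $[0,T]$, and $\rho=0$. The probability of this event tends to one as $M\to\infty$. By the Cauchy--Schwarz inequality, $\E\rho\to0$. So for large $M$
\[
B^\pi\bigl((0,T]\bigr)<cT=T\inf\lambda,
\]
which violates (\ref{max}).\ \rule{0.5em}{0.5em}

\section{Self-averaging without FIFO}

We give two examples which show the limits of Theorems \ref{T2} and \ref{T3}.

\medskip
\noindent\textbf{A memoryless discipline which looks at the service times.} The disciplines of Theorem \ref{T3}(ii) need not be blind. Fix four distinct numbers $\alpha,\beta,\gamma,\delta$. The server follows FIFO, except when the waiting word is $(l_1,l_2,l_3,\delta)$ with $(l_1,l_2,l_3)$ an odd permutation of $(\alpha,\beta,\gamma)$. In that case it takes the second customer. The exception cannot recur until the customer needing $\delta$ is taken. So each application only moves one FIFO exit, from $\tau+l_1$ to $\tau+l_2$, where $\tau$ is the moment of the decision.

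Let the service times be iid. Under FIFO, given the moment of the $j$-th exit of a cluster and the number of customers then waiting, the waiting word is iid. The three odd permutations are therefore equally likely, and among them both $l_1$ and $l_2$ are uniform on $\{\alpha,\beta,\gamma\}$. Hence $B^\pi=B^\F$, although the three customers are always served in an even order.

\medskip
\noindent\textbf{A self-averaging discipline with memory.} Theorem \ref{T2} fails if the server may remember the times elapsed between past events. The server follows FIFO, except in two situations, described relative to some moment $u$. In both of them the server is free just before $u$. A head arrives at $u$ in the first situation, and at $u+1$ in the second. The only other arrivals during $[u,u+3]$ are three customers in $(u+1,u+2)$. The four service times, in the order of arrival, are $2,1,2,1$.

In both situations a service ends at $u+3$, and the server then exchanges the first two waiting customers. In the first situation this moves an exit from $u+5$ to $u+4$. In the second it moves an exit from $u+4$ to $u+5$. No other exit changes, and the two situations cannot occur in the same cluster.

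Let the service times be any stationary sequence. With the head regarded as the additional customer, the two situations have the same probability $r(u)$. By (\ref{clu}), the exit rate has the form (\ref{av}) with the kernel
\[
q_{\lambda,t}+r(t-4)\,(\delta_4-\delta_3)+r(t-5)\,(\delta_4-\delta_5),
\]
where $q_{\lambda,t}$ is the FIFO kernel. This measure has mass one. It is non-negative, because by Lemma \ref{one} we have $q_{\lambda,t}(\{3\})\ge r(t-4)$ and $q_{\lambda,t}(\{5\})\ge r(t-5)$. So the discipline is self-averaging for all stationary service times. Its exit rate is not that of FIFO: if the word $2,1,2,1$ has positive probability and $\lambda=\ind_{(0,1)}$, then $b^\pi(t)-b^\F(t)=r(t-5)>0$ for $4<t<5$.

\begin{thebibliography}{PRSV}

\bibitem[BB]{BB} F. Baccelli, P. Br\'emaud, \emph{Elements of Queueing Theory}, 2nd edition, Springer, 2003.

\bibitem[BCOQ]{BCOQ} F. Baccelli, G. Cohen, G. J. Olsder, J.-P. Quadrat, \emph{Synchronization and Linearity}, Wiley, 1992.

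\bibitem[CT]{CT} M. G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem[EMW]{EMW} S. G. Eick, W. A. Massey, W. Whitt, The physics of the $M_t/G/\infty$ queue, \emph{Oper. Res.} 41 (1993), 731--742.

\bibitem[L]{L} R. M. Loynes, The stability of a queue with non-independent inter-arrival and service times, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.

\bibitem[MW]{MW} W. A. Massey, W. Whitt, Unstable asymptotics for nonstationary queues, \emph{Math. Oper. Res.} 19 (1994), 267--291.

\bibitem[PRSV]{PRSV} S. Pirogov, A. Rybko, S. Shlosman, A. Vladimirov, Propagation of chaos and Poisson Hypothesis, arXiv:1610.08492.

\bibitem[RS1]{RS1} A. Rybko, S. Shlosman, Poisson Hypothesis for information networks (A study in non-linear Markov processes) I. Domain of validity, arXiv:math/0406110.

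\bibitem[RS2]{RS2} A. Rybko, S. Shlosman, Stationary states of the generalized Jackson networks, arXiv:1308.1524.

\bibitem[RSV1]{RSV1} A. Rybko, S. Shlosman, A. Vladimirov, Self-averaging property of queuing systems, arXiv:math/0510046; \emph{Problems Inform. Transmission} 42 (2006), no.~4, 344--355. Section numbers and the conjecture refer to the arXiv version.

\bibitem[RSV2]{RSV2} A. Rybko, S. Shlosman, A. Vladimirov, Spontaneous resonances and the coherent states of the queuing networks, arXiv:0708.3073.

\end{thebibliography}

\end{document}
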